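\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\title{Effective transverse invariants from the factors of a Khovanov--Rozansky potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collari attached a transversely invariant cycle to each root of a potential for $\mathfrak{sl}_3$-homology. We replace roots by arbitrary monic factors, in any rank and with any colours, and obtain chain maps which are transverse braid invariants. We then prove that the vanishing of the reduced map from $\mathfrak{sl}_M$- to $\mathfrak{sl}_N$-homology is an effective invariant of transverse knots whenever $M<N<2M$. This includes the quadratic factor of the $\mathfrak{sl}_3$-potential $x^3$. The maps detect non-destabilisable knots whose self-linking number is arbitrarily far from maximal, and on which the invariants $\psi$, $\psi_N$ and $\widehat\theta$ all vanish.
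\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Background material and motivations}
Endow $\mathbb R^3$ with the contact structure $\ker(dz+x\,dy-y\,dx)$. A link is \emph{transverse} if it crosses the contact planes at every point, and such links are studied up to isotopy through transverse links. By \cite{Ben,OSh,Wri}, this amounts to studying closed braids up to the \emph{transverse Markov moves}: braid relations, conjugation, and positive stabilisation and destabilisation. The \emph{classical invariants} are the link type and the self-linking number $sl(B)$, which is the writhe of $B$ minus its number of strands. A negative stabilisation lowers $sl$ by $2$. An invariant is \emph{effective} if it separates two transverse links whose classical invariants agree.

Plamenevskaya \cite{Pla} found a transverse invariant $\psi$ in Khovanov homology, and Wu \cite{Wu} found analogues $\psi_N$ in $\mathfrak{sl}_N$-homology. These homologies have a deformation for every monic polynomial $\omega$ of degree $N$, the \emph{potential}. For $N=2$ the class $\psi$ was lifted to the deformations in \cite{LNS,Col2}. For $N=3$, Collari \cite{Col} associated to each root $x_1$ of $\omega$ a cycle $\beta_{\omega,x_1}$, by filling each circle of the oriented resolution with a disc decorated by $\omega(x)/(x-x_1)$. His main theorem states that this cycle is preserved by the transverse Markov moves and has degree $-2sl(B)$. He asked whether these cycles, or the vanishing of their classes, are effective. He also announced an extension to higher rank and colours, joint with Wedrich, of which we know no published account.

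To our knowledge none of these invariants has been shown to be effective, in contrast with the invariant $\widehat\theta$ in knot Floer homology \cite{OST,NOT}. One obstacle is that many candidate pairs differ by the negative flypes of Birman and Menasco \cite{BM}, and these preserve $\psi$ \cite{LNS}.

\subsection*{Outline and statement of results}
Sections 2 and 3 recall the complexes $C_\omega(B)$ and their homologies $H_\omega(B)$. Our conventions absorb the mirror image, so that $C_\omega(B)$ corresponds to $C_\omega(\overline B)$ in \cite{Col}. A \emph{coloured} braid has a positive integer on each component of its closure, and \emph{uncoloured} means that all colours are $1$.

A root is a linear factor of the potential. In Section 4 we extend Collari's theorem to all factors.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring and let $\omega=\eta p$, where $\eta,\omega\in R[x]$ are monic of degrees $1\le M\le N$. To every coloured braid $B$ is associated an injective chain map
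\[\beta_{\eta,\omega}(B)\colon C_\eta(B)\longrightarrow C_\omega(B)\]
with the following properties.
\begin{enumerate}[(1)]
\item If $\Phi_\eta$ and $\Phi_\omega$ are the maps associated to a sequence of transverse Markov moves from $B$ to $B'$, then $\Phi_\omega\circ\beta_{\eta,\omega}(B)=\beta_{\eta,\omega}(B')\circ\Phi_\eta$.
\item Under the Reidemeister equivalences, a negative stabilisation of a strand of colour $a$ multiplies $\beta_{\eta,\omega}$ by the dot operator $p(X_1)\cdots p(X_a)$ of that strand.
\item If $\zeta$ is a monic factor of $\eta$, then $\beta_{\eta,\omega}\circ\beta_{\zeta,\eta}=\beta_{\zeta,\omega}$.
\item If $B$ is uncoloured, then $\beta_{\eta,\omega}(B)$ has quantum degree $-(N-M)\,sl(B)$, in the graded or filtered sense. If moreover $\eta=x-x_1$, then $C_\eta(B)=R$ and the image of $1$ is the cycle $\beta_{\omega,x_1}$ described above.
\end{enumerate}
\end{theorem}

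Collari's theorem is the uncoloured case $(M,N)=(1,3)$, and $\psi_N$ is the class obtained from $\eta=x$ and $\omega=x^N$. When all colours equal $M$ we again have $C_\eta(B)=R$, which gives coloured invariant cycles. The construction rests on the Robert--Wagner evaluation \cite{RW1}. It is in the spirit of \cite{QR2,QRS,GW}, where the complexes of all ranks are recovered from a single annular complex.

In Section 5 we deduce the following. It extends \cite[Proposition 3]{Col}, which treats $N=3$ over a field, and it answers \cite[Question 2]{Col} for rings containing a field.

\begin{proposition}\label{prop:van}
Let $R$ be a domain containing a field $\F$, and let $x_1\in R$ be a root of $\omega$ of multiplicity $m$. For an uncoloured braid $B$, the class $[\beta_{\omega,x_1}(B)]$ vanishes if and only if $\psi_m(B)$ vanishes over $\F$.
\end{proposition}

For an uncoloured knot, let $\widehat H_N$ be the homology of the cone of the base point action on $C_{x^N}$. This is a doubled form of reduced $\mathfrak{sl}_N$-homology. Theorem \ref{thm:main} gives a transverse invariant
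\[\widehat\beta_{M,N}(B)\colon \widehat H_M(B)\longrightarrow\widehat H_N(B),\]
which for $M<N$ vanishes on negative stabilisations. Our second main result is proved in Section 6.

\begin{theorem}\label{thm:eff}
Let $M<N<2M$ and $j\geq1$. There are uncoloured braids $B$ and $B'$, representing the same knot with the same self-linking number, such that $B'$ is a $j$-fold negative stabilisation and the following hold.
\begin{enumerate}[(1)]
\item Over every field, $\widehat\beta_{M,N}(B)\ne0$ and $\widehat\beta_{M,N}(B')=0$.
\item If $j\geq M$ and the characteristic divides $\binom Ni$ for $1\le i\le N-M$, then the unreduced map $H_{x^M}\to H_{x^N}$ is non-zero for $B$ and zero for $B'$.
\item The classes $\psi_n$, for all $n\geq2$, and $\widehat\theta$ vanish for both braids.
\end{enumerate}
\end{theorem}

Thus the vanishing of $\widehat\beta_{M,N}$ is effective. In the $\mathfrak{sl}_3$ case it already separates two $7$-braids, and in characteristic $3$ the unreduced map from Khovanov homology to $\mathfrak{sl}_3$-homology is effective as well. The knot $B$ does not destabilise, although its self-linking number is at least $2j$ below the maximum. Knots with this property were previously found by convex surface theory \cite{EH,ELT}.

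\begin{corollary}\label{cor:def}
Over a field, suppose that some scalar is a root of $\eta$ and of $\omega$ with multiplicities $m$ and $n$, where $m<n<2m$. Then $\beta_{\eta,\omega}$ is an effective invariant of transverse knots. In particular, effective pairs $(\eta,\omega)$ exist in all degrees $2\le M<N$.
\end{corollary}

We do not decide whether Collari's cycles themselves are effective. Linear factors lie outside the range of Theorem \ref{thm:eff}, so this is a special case of the following.

\begin{question}
Is $\widehat\beta_{M,N}$ effective for some $N\geq 2M$? Is $\beta_{\eta,\omega}$ effective for some linear $\eta$?
\end{question}

\section{Webs and Foams}

\subsection{Evaluation and state spaces}
We follow \cite{RW1}. A \emph{web} is an oriented trivalent planar graph, possibly with circles, whose edges carry positive integer labels. At each vertex, labels $a$ and $b$ merge into $a+b$ or split from it. \emph{Foams} are the cobordisms between webs. A facet of label $a$ may carry a symmetric polynomial in $a$ variables, which we call \emph{dots}.

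A \emph{pigmentation} of a closed foam $F$ gives each facet of label $a$ an $a$-element subset of $\{1,\dots,N\}$. Along each seam the largest set must be the disjoint union of the other two. Let $F_i$ be the surface formed by the facets containing $i$, and $F_{ij}$ the surface formed by those containing exactly one of $i$ and $j$. The evaluation of $F$ is
\begin{equation}\label{eq:RW}
\langle F\rangle=\sum_{\text{pigmentations}}(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta^+_{ij}}\ \frac{P}{\prod_{i<j}(x_i-x_j)^{\chi(F_{ij})/2}} .
\end{equation}
Here $P$ is the product of the decorations, each evaluated at the $x_i$ indexed by its facet. The integer $\theta_{ij}^+$ counts the circles of one sign along which the $i$-part and the $j$-part of $F_{ij}$ meet.

The sum \eqref{eq:RW} is a symmetric polynomial over $\mathbb Z$. Specialising $\prod(x-x_i)$ to $\omega$ gives $\langle F\rangle_\omega\in R$. The universal construction assigns to a web $\Gamma$ a free graded module of finite rank over the symmetric polynomials. Its specialisation $\cF_\omega(\Gamma)$ is spanned by the foams from $\emptyset$ to $\Gamma$, and is zero if some label exceeds $N$. Formula \eqref{eq:RW} sees the embedding only through the cyclic orders at the seams, so webs and diagrams may be drawn on the sphere.

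\subsection{Local relations}
Each variable has degree $2$. The zip which joins edges of labels $a$ and $b$ has degree $ab$. We write $\{s\}$ for a shift in degree. A quantum binomial $\qb na$ stands for the corresponding sum of shifts, whose extremes $\pm a(n-a)$ occur once. We use the following results of \cite{RW1}.
\begin{enumerate}
\item[(W1)] For an edge $e$ with variables $X_1,\dots,X_a$, put $f_e(x)=\prod(x-X_i)$. Its coefficients act on $\cF_\omega(\Gamma)$, and $f_e$ divides $\omega$. At a vertex, the polynomial of the thickest edge is the product of the other two.
\item[(W2)] Trees of merges, or of splits, may be reassociated. A circle of label $a$ may be removed at the cost of a factor $\qb Na$. A digon with parallel sides $a$ and $b$ costs $\qb{a+b}a$. A loop of label $b$ zipped to an edge of label $a$ (a \emph{loop digon}) costs $\qb{N-a}b$. In the last three cases the inclusions and projections are dotted versions of a single cup and a single cap, whose degree is the lowest shift.
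\item[(W3)] The square-switch decompositions hold. In particular, the two-rung ladder $(N,1)\to(N-1,2)\to(N,1)$ is isomorphic to $[N-1]$ copies of the identity web.
\end{enumerate}

\subsection{Braid-like webs and foams}
A web is \emph{braid-like} if all its edges turn positively around the origin. A foam in $(\mathbb R^2\setminus 0)\times[0,1]$ is \emph{braid-like} if its facets project to $\mathbb S^1\times[0,1]$ by orientation-preserving local diffeomorphisms. These are the vinyl graphs and foams of \cite{RW2}. In a pigmented braid-like foam each $F_i$ covers $\mathbb S^1\times[0,1]$, and so is a union of annuli running from bottom to top.

A \emph{bowl} on $\Gamma$ is a family of nested cups, creating concentric circles, followed by a dotted braid-like foam to $\Gamma$. A \emph{lid} is a bowl turned upside down.

The annular evaluation algorithm (\cite[Section 5]{QR2}, see also \cite[Section 3]{QRS}) exhibits every braid-like web as a retract, through braid-like foams, of a sum of families of concentric circles. It uses only reassociation, parallel digons and square switches, and therefore works over $\mathbb Z$. Removing the circles by (W2), we obtain
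\begin{equation}\label{eq:id}
\mathrm{id}_\Gamma=\sum_t \pm\, U_t\circ V_t,\qquad U_t\text{ bowls},\quad V_t\text{ lids}.
\end{equation}
Hence bowls span $\cF_\omega(\Gamma)$, and an element killed by all lids is zero.

\section{The $\mathfrak{sl}_N$-link homologies via Foams}

\subsection{The complex of a diagram}
Consider a crossing with labels $a$ and $b$, and let $m=\min(a,b)$. Its resolutions are the ladders $W_0,\dots,W_m$, where the largest label of $W_i$ is $\max(a,b)+i$. Thus $W_0$ has a single rung of label $|a-b|$, while in $W_m$ the two strands merge completely. A positive crossing is replaced by the Rickard complex $W_0\to\cdots\to W_m$, and a negative one by $W_m\to\cdots\to W_0$. In both cases $W_0$ lies in homological degree $0$. This defines $C_\omega(D)$ for a diagram $D$ of a coloured link or of a knotted web.

By \emph{degree} we always mean the degree of foams, with no further shift, so that the differential has degree $1$. For an uncoloured diagram of writhe $w$, the quantum degree in homological degree $h$ is $\deg-h-(N-1)w$, as in \cite{Col}.

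We need the following properties. See \cite{QR1}, \cite[Theorem 3.5]{ETW} and \cite[Proposition 5.7]{RoW}, and \cite[Section 2]{Wang} for an account over $\mathbb Z$.
\begin{enumerate}
\item[(C1)] Second and third Reidemeister moves induce homotopy equivalences which preserve both gradings. For braid-like moves these are given by braid-like foams.
\item[(C2)] The resolution $W_0$ of a curl is an arc together with a circle. For a positive curl, capping the circle is an equivalence onto the arc. For a negative curl, the cup is an equivalence from the arc. Hence Reidemeister moves preserve $\deg-\sum_K a_K(N-a_K)w_K$, where $a_K$ and $w_K$ are the colour and the self-writhe of the component $K$.
\item[(C3)] A vertex may be slid across a strand, by braid-like foams if the move is braid-like. The equivalence preserves the degree. It shifts the homological degree so that the resolutions in which all crossings merge completely are aligned.
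\item[(C4)] Equal dots at the two ends of a strand passing through a crossing give homotopic operators. If both labels are $1$, the homotopy is, up to sign, the differential of that crossing turned upside down.
\end{enumerate}
The form of the maps in (C2) is forced, since the cap and the cup span the morphisms of their degree. All these maps and homotopies are local, so they commute with dots placed outside the disc concerned.

\subsection{Koszul complexes}
Let $Y=(Y_1,\dots,Y_r)$ be commuting endomorphisms of a complex $(C,d)$. We write $C\langle Y\rangle$ for $\bigwedge[\theta_1,\dots,\theta_r]\otimes C$ with differential $d+\sum\theta_iY_i$. Here $\theta_i$ has homological degree $1$ and degree $1-\deg Y_i$. Filtering by the number of $\theta$'s gives the following.

\begin{lemma}\label{lem:K}
If $H^i(C)=0$ for all $i<h$, then setting the $\theta$'s to zero identifies $H^h(C\langle Y\rangle)$ with the common kernel of the $Y_i$ in $H^h(C)$.\qed
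\end{lemma}

\begin{lemma}\label{lem:slide}
Work over an algebra over a field $\F$. Let $C$ be the complex of one crossing. Let $y_1,\dots,y_r$ be homogeneous dots at one end of a strand, and let $y_1',\dots,y_r'$ be the same dots at the other end. There is a homogeneous isomorphism
\[g=\sum_{S\subseteq\{1,\dots,r\}}\theta_Sh_S\colon C\langle y'\rangle\longrightarrow C\langle y\rangle,\qquad h_\emptyset=\mathrm{id},\]
where the $h_S$ are combinations of foams. Suppose that the crossing is negative, that both labels equal $r\le N/2$, and that $y_i=\pm e_i$ are the elementary symmetric polynomials. Then $g$ can be chosen so that $h_{\{1,\dots,r\}}\colon W_0\to W_r$ is the zip times an element of $\F^\times$.
\end{lemma}

\begin{proof}
It suffices to work over $\F[x_1,\dots,x_N]^{S_N}$. By (C1) the complex $C$ is invertible, so the homology of its endomorphism complex $\mathcal E$ lies in homological degree $0$. By (C4) and Lemma \ref{lem:K}, the identity lifts to a cycle $g$ of $\mathcal E\langle y-y'\rangle$. Such a cycle is precisely a chain map as in the statement. It is invertible because the $\theta_i$ are nilpotent.

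For the last assertion, restrict $g$ to the subcomplex $W_0$. Up to a shift, $\Hom(W_0,W_j)$ is the state space of the closure of $W_j$. This closure is a circle of label $j$ with two loop digons, of labels $r-j$ and $r$. By (W2) its graded rank is $\qb Nj\qb{N-j}{r-j}\qb{N-j}r$, and it is generated under dots by one morphism $\zeta_j$ of degree $j^2$. The morphism $\zeta_r$ is the zip.

Let $\mathbb B$, $\mathbb A$ and $\mathbb A'$ be the alphabets of the circle and of the two loops. Let $\mathbb C$ be the alphabet defined by $f_{\mathbb B}f_{\mathbb A'}f_{\mathbb C}=\omega$. Then $\Hom(W_0,W_j)$ is cyclic over the polynomial ring $S_j$ of functions symmetric in each of these four alphabets. Its Hilbert series, up to the shift, is that of $S_j$ times $\prod_{l=N-r+1}^{N-j}(1-q^{2l})$. So no non-zero element of $S_j$ of degree at most $2r$ kills $\zeta_j$.

The operator $y_i-y_i'$ acts as $D_i=\pm\big(e_i(\mathbb A\cup\mathbb B)-e_i(\mathbb A')\big)$, and $D_1,\dots,D_r$ belong to a system of polynomial generators of $S_j$. Therefore
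\begin{equation}\label{eq:reg}
D_{j+1}\zeta_j\notin (D_1,\dots,D_j)\Hom(W_0,W_j)\qquad\text{for } j<r.
\end{equation}
The restriction of $h_{\{1,\dots,j\}}$ has degree $1+3+\dots+(2j-1)=j^2$, so it equals $\lambda_j\zeta_j$ with $\lambda_j\in\F$ and $\lambda_0=1$. The coefficient of $\theta_1\cdots\theta_{j+1}$ in the cycle equation gives
\[\lambda_{j+1}\,d\zeta_{j+1}\equiv\pm\lambda_jD_{j+1}\zeta_j \mod (D_1,\dots,D_j).\]
By \eqref{eq:reg} and induction, every $\lambda_j$ is non-zero.
\end{proof}

Suppose that each $Y_i$ is a sum of dots placed at marked points of a link diagram. By Lemma \ref{lem:slide} the marks can be moved out of the way of any Reidemeister move. So isotopic marked links have equivalent Koszul complexes, and the equivalences intertwine the dot operators on homology.

For uncoloured diagrams the isomorphism is explicit, and the $Y_i$ may be arbitrary polynomials in the marks. Moving one mark through a crossing changes $Y_i$ by $(X-X')q_i$ for some polynomial $q_i$. With $h$ as in (C4) we may take
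\begin{equation}\label{eq:thin}
g=\mathrm{id}\pm\Big(\sum_i\theta_iq_i\Big)h ,
\end{equation}
since the bracket squares to zero. This map is made of braid-like foams.

\section{Transverse invariants from the factors of the potential}

Fix $\omega=\eta p$ as in Theorem \ref{thm:main}. The strands of a closed braid are numbered from the outside in, and stabilisations are performed on the inside.

\subsection{The $\beta$-maps}
Let $U$ be a bowl and $f\in R[x]$. We write $U^f$ for the bowl obtained by decorating each cup, of label $a$, with $f(X_1)\cdots f(X_a)$. For a lid $V$ we define $V^f$ in the same way.

\begin{lemma}\label{lem:eval}
If $U$ is a bowl and $V$ is a lid on the same web, then
\[\langle VU^p\rangle_\omega=\langle V^pU\rangle_\omega=\langle VU\rangle_\eta .\]
Moreover, $\langle VU^f\rangle_\eta=\langle V^fU\rangle_\eta$ depends only on $f$ modulo $\eta$.
\end{lemma}

\begin{proof}
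It is enough to treat the universal case $\eta=\prod_{i\le M}(x-x_i)$ and $p=\prod_{j>M}(x-x_j)$. Consider a pigmentation of $F=VU$, and let $n_i$ be the number of cups containing the pigment $i$. The surface $F_i$ consists of $n_i$ spheres, each with one cup and one cap. Hence decorating either the cups or the caps with $f$ multiplies the corresponding term of \eqref{eq:RW} by $\prod_if(x_i)^{n_i}$. This proves the last assertion.

For $f=p$ this factor vanishes unless only the pigments $1,\dots,M$ occur. In that case $F_{ij}=F_i$ for $i\le M<j$, and $F_{ij}=\emptyset$ for $M<i<j$. In both situations $\theta^+_{ij}=0$. So the sign is the same as in rank $M$, and the denominator has the extra factor
\[\prod_{i\le M<j}(x_i-x_j)^{n_i}=\prod_{i\le M}p(x_i)^{n_i}.\]
This cancels the decoration.
\end{proof}

\begin{definition}
For a braid-like web $\Gamma$, the map $\beta=\beta_{\eta,\omega}\colon\cF_\eta(\Gamma)\to\cF_\omega(\Gamma)$ sends each bowl $U$ to $U^p$.
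\end{definition}

Lemma \ref{lem:eval} says that
\begin{equation}\label{eq:char}
V(\beta v)=V(v)\qquad\text{for every lid }V.
\end{equation}
By \eqref{eq:id}, the map $\beta$ is therefore well defined, injective, and characterised by \eqref{eq:char}. If $G$ is a dotted braid-like foam, then $GU$ is a bowl and $(GU)^p=GU^p$. So \emph{$\beta$ commutes with all braid-like foams}. In particular it commutes with the differential, and it defines a chain map for every closed braid and every braid-like knotted web.

\begin{remark}\label{rem:same}
Since $\beta$ is injective, an identity between braid-like foam maps which holds for $\omega$ also holds for $\eta$. We may thus use the same braid-like equivalences and homotopies in both theories.
\end{remark}

\subsection{The transverse invariance of the $\beta$-maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps associated to braid relations and conjugations are braid-like, so they commute with $\beta$.

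Consider a positive stabilisation. Let $\kappa$ be the cap of (C2), let $\iota$ be its homotopy inverse, and let $d_0\colon W_0\to W_1$ be the differential of the new crossing. If $V$ is a lid then so is $V\kappa$, and \eqref{eq:char} gives $\kappa\beta=\beta\kappa$. The complex of an arc has one term, and $W_0$ is the first term of the complex of the curl. Hence $\kappa\iota=\mathrm{id}$ and $d_0\iota=0$, and $\iota\kappa$ is the identity on $\ker d_0$. As $d_0\beta\iota=\beta d_0\iota=0$, we find
\[\beta\iota=\iota\kappa\beta\iota=\iota\beta\kappa\iota=\iota\beta .\]
This proves (1).

For a negative stabilisation $B_-$, let $\iota$ be the cup and $\kappa$ its homotopy inverse. By definition $\beta(B_-)\iota=\Pi\,\iota\,\beta(B)$, where $\Pi$ is $p(X_1)\cdots p(X_a)$ on the new circle. By (C4), $\kappa\Pi\iota$ is homotopic to the same polynomial on the arc. The two are then equal, because the complex of the arc has one term. This proves (2).

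Item (3) holds since $(U^f)^g=U^{fg}$. For (4), let $B$ have $n$ strands. Passing from rank $M$ to rank $N$ lowers the degree of a bowl by $(N-M)n$, and the decorations raise it by $2(N-M)n$. So the quantum degree changes by $(N-M)(n-w)$. If $M=1$, only the oriented resolution survives in $C_\eta$. It is generated by the undecorated cups, whose image is $\beta_{\omega,x_1}$.
\end{proof}

The same count shows that, for any braid-like diagram,
\begin{equation}\label{eq:degbeta}
\deg\beta=(N-M)\cdot(\text{sum of the labels met by a ray from the origin}).
\end{equation}

\section{Auxiliary invariants}

\subsection{The vanishing of the homology classes}

\begin{lemma}\label{lem:split}
If $p$ is invertible modulo $\eta$, then $\beta_{\eta,\omega}$ has a left inverse which commutes with all dotted braid-like foams.
\end{lemma}

\begin{proof}
Let $pf\equiv1$ modulo $\eta$, and send a bowl $U\in\cF_\omega(\Gamma)$ to $U^f\in\cF_\eta(\Gamma)$. By Lemma \ref{lem:eval} we have $\langle VU^f\rangle_\eta=\langle V^{pf}U\rangle_\omega$, so this is well defined. By the same lemma $U^{pf}=U$ in $\cF_\eta(\Gamma)$.
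\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:van}]
Put $\eta=(x-x_1)^m$. The denominators in \eqref{eq:RW} are translation invariant. So translating the dots identifies $C_\eta$ with $C_{x^m}$, and $[\beta_{\eta,x_1}]$ with $\psi_m$. By Theorem \ref{thm:main}(3), $[\beta_{\omega,x_1}]$ is the image of $\psi_m\otimes 1$ under $\beta_{\eta,\omega}$, and so it vanishes if $\psi_m$ does. Conversely, over the field of fractions of $R$ the map $\beta_{\eta,\omega}$ is injective on homology by Lemma \ref{lem:split}. A field extension cannot kill $\psi_m$.
\end{proof}

\subsection{The reduced map}\label{sec:red}
Let $B$ be uncoloured and close to a knot, and let $X$ be the dot at a base point. Set $\widehat H_N(B)=H(C_{x^N}(B)\langle X\rangle)$, and let $\widehat\beta_{M,N}$ be induced by $\beta_{x^M,x^N}$.

The isomorphisms \eqref{eq:thin} commute with $\beta$, so the position of the base point is immaterial. Keeping it away from each Markov move, we see from Theorem \ref{thm:main}(1) that $\widehat\beta_{M,N}$ is a transverse invariant. The operator $X$ is null-homotopic on $C\langle X\rangle$, through $\partial/\partial\theta$. So by Theorem \ref{thm:main}(2), \emph{$\widehat\beta_{M,N}$ vanishes on negative stabilisations} when $M<N$.

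\section{Effectiveness}

Throughout this section $\F$ is a field, $r=N-M$ satisfies $1\le r<M$, and $k\geq1$. We first prove a non-vanishing statement for a knotted web. To do so we deform the potential, check non-vanishing after inverting the deformation parameter, and count degrees to see that no power of the parameter was lost. We then replace the thick edges of the web by long negative twists.

\subsection{A coloured link}
Consider the $4$-braid
\begin{equation}\label{eq:b}
b=(\sigma_1\sigma_2^2\sigma_1)(\sigma_3\sigma_2^{-1}\sigma_3)=(\sigma_1\sigma_2^2\sigma_1)\,\sigma_2^{-1}\sigma_3^{-1}\sigma_2\,\sigma_3^2 .
\end{equation}
Its closure has three unknotted components, with all linking numbers equal to $1$. They are $A_1$ (strand $1$), $A_2$ (strands $2$ and $4$) and $A_3$ (strand $3$). In both words the only self-crossing is a negative one, on $A_2$.

\begin{lemma}\label{lem:sym}
An isotopy of the oriented closure of $b$ permutes $A_1,A_2,A_3$ cyclically.
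\end{lemma}

\begin{proof}
The component $A_1$ is a ring around strands $2$ and $3$. With these strands it forms the sum of the rational tangles $\frac12$ and $-\frac12$. The complementary tangle is $\sigma_3\sigma_2^{-1}\sigma_3$ with strand $4$ closed up. It consists of a clasp and one more crossing, so it is rational. Closing it with two through strands gives a Hopf link, and closing it with a cap and a cup gives a trefoil. So its fraction is $\pm\frac32$.

The Montesinos link with fractions $\frac12,-\frac12,\pm\frac32$ is the pretzel link $P(2,2,2)$ or its mirror, which has a rotation of order $3$ permuting the components. As all linking numbers are $1$, this rotation preserves all orientations or reverses all of them. Having odd order, it preserves them.
\end{proof}

We use a component $I$ of colour $r$, a component $J$ of colour $M$, and $k$ \emph{rings} of colour $1$. They are arranged in four braid-like diagrams.
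\begin{itemize}
\item $\Lambda_1$ comes from the second word in \eqref{eq:b}. Here $A_1=J$ and $A_3=I$. The rings are $k$ parallel copies of $A_2$, with one positive full twist inserted in position $2$ at the start of the word, so that they are pairwise unlinked. The cable of $\sigma_3^2$ is called the \emph{block}. Numbering its $k+1$ strands from $I$, we write it as $\prod_{i=1}^kw_i\sigma_1^2w_i^{-1}$, where $w_i=\sigma_i\cdots\sigma_2$. Thus it contains one clasp between $I$ and each ring.
\item $\Lambda_0$ is obtained from $\Lambda_1$ by replacing each of these $k$ clasps with the web which merges $(r,1)$ into an edge of label $r+1$ and splits it back.
\item $\Lambda_2$ comes from the first word in \eqref{eq:b}. Here $A_2=I$ and $A_3=J$, and the rings are $k$ parallel copies of $A_1$.
\item $\Theta$ is obtained from $\Lambda_2$ by zipping $I$ and $J$ into an edge of label $N$, in positions $2$ and $3$, between the two bracketed factors.
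\end{itemize}
By Lemma \ref{lem:sym}, $\Lambda_1$ and $\Lambda_2$ represent the same coloured link. The last term of the complex of a clasp is an edge of label $r+1$ with a digon. Creating these digons defines a braid-like chain map
\[G'\colon C(\Lambda_0)\longrightarrow C(\Lambda_1)\]
of homological degree $2k$ and degree $-kr$.

Mark one point on $I$ and one on $J$. Define operators $Y_1,\dots,Y_r$, on both $C_\eta$ and $C_\omega$, by
\begin{equation}\label{eq:Y}
f_I(x)-\lfloor\omega(x)/f_J(x)\rfloor=\sum_{i=1}^rY_i\,x^{r-i},
\end{equation}
where $\lfloor\cdot\rfloor$ is the quotient in the Euclidean division. In $\Lambda_2$ we place the marks just before the site of the zip. There $f_If_J=\omega$ on $C_\omega(\Theta)$ by (W1), so the zip kills the image of each $Y_i$. Zipping the coefficient of $\theta_1\cdots\theta_r$ therefore defines, up to sign, a chain map
\[\Psi\colon C_\omega(\Lambda_2)\langle Y\rangle\longrightarrow C_\omega(\Theta)\]
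of homological degree $-r$ and degree $r^2+rM$.

\subsection{The diagrams without rings}
Let $\Lambda_2'$ and $\Theta'$ be obtained by deleting the rings. Then $\Lambda_2'$ is the positive Hopf braid with a negative curl on $I$. Let $\Gamma_0$ be the first resolution of the Hopf braid, with $W_0$ at both crossings. Let $\Gamma$ be the first resolution of $\Theta'$. It lies in homological degree $-r$, and has $W_0$ at the two positive crossings and $W_r$ at the negative one.

Let $Z\colon\Gamma_0\to\Gamma$ be the foam which creates an outer circle of label $r$ and zips it to both outer edges of $\Gamma_0$. These edges have labels $r$ and $M$, so $\deg Z=-rM+r^2+rM=r^2$.

\begin{lemma}\label{lem:hopf}
The following hold for every potential of degree $N$ over an $\F$-algebra.
\begin{enumerate}[(1)]
\item The dual of $\cF_\omega(\Gamma)$ is generated under dots by a foam $\varepsilon$ of degree $-2rM-r^2$.
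\item The map $\Psi\colon H^0(C_\omega(\Lambda_2')\langle Y\rangle)\to H_\omega^{-r}(\Theta')$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In both webs the innermost face is a loop digon on an edge of label $M-r$, and removing it gives a factor $\qb{2r}r$. What is left of $\Gamma_0$ is a circle of label $M$ with a digon $(r,M-r)$. After reassociation, what is left of $\Gamma$ is a circle of label $N$ with a digon $(2r,M-r)$, whose first side carries two digons $(r,r)$. So the graded ranks are
\[\qb{2r}r\qb Mr\qb NM\qquad\text{and}\qquad\qb{2r}r^3\qb N{2r},\]
with top degrees $2rM$ and $2rM+r^2$. Let $\varepsilon_0$ and $\varepsilon$ be the composites of the undecorated caps and reassociations used in these reductions. By (W1) and (W2) they generate the duals under dots. This proves (1).

We claim that $\varepsilon Z=\pm\varepsilon_0$. Work over $\mathbb Z[x_1,\dots,x_N]$. For reasons of degree, $\varepsilon Z=\lambda\varepsilon_0$ with $\lambda\in\mathbb Z$. Each pigmentation of $\Gamma_0$ extends uniquely over $\varepsilon_0$, and likewise for $\Gamma$ and $\varepsilon$. It also extends uniquely over $Z$. Indeed, the new circle must carry the complement of the set on the outer $M$-edge, and this complement is disjoint from the set on the adjacent $r$-edge.

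Now decorate the mirror image of $\varepsilon_0$ so that exactly one pigmentation contributes, and evaluate $\varepsilon Z$ and $\varepsilon_0$ on it. We obtain two single terms of \eqref{eq:RW} with the same numerator. Hence the integer $\lambda$ is, up to sign, a product of powers of the $x_i-x_j$, and so $\lambda=\pm1$.

Since $Z$ carries dots on $\Gamma_0$ to dots on $\Gamma$, the claim shows that the transpose of $Z$ is onto. So $Z$ is injective.

Move the mark on $I$ through the negative crossing, off the curl, and then remove the curl. By Lemma \ref{lem:slide} and (C2), every class in $H^0(C_\omega(\Lambda'_2)\langle Y\rangle)$ is represented by $g(\iota v)$, where $\iota$ is the cup and $v\in\cF_\omega(\Gamma_0)$. By the last part of Lemma \ref{lem:slide}, $\Psi$ sends this cycle to a unit multiple of $Zv$. There are no boundaries in homological degree $-r$, so (2) follows.
\end{proof}

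\subsection{A non-vanishing result}
Put $t=r(M-r)-kr$.

\begin{proposition}\label{prop:key}
Over $\F$, the homology $H_{x^M}(\Lambda_0)$ is concentrated in homological degree $0$, and its top degree is $t$. Some class of degree $t$ in $H^0(C_{x^M}(\Lambda_0)\langle Y\rangle)$ has non-zero image under $\beta$ in $H^0(C_{x^N}(\Lambda_0)\langle Y\rangle)$.
\end{proposition}

\begin{proof}
We work over $R=\F[\alpha]$, where $\deg\alpha=2$, with
\[\eta=x^{M-1}(x-\alpha)\qquad\text{and}\qquad\omega=x^r\eta,\]
and set $\alpha=0$ at the end.

\emph{Step 1: the class.} In $C_\eta$ only $W_0$ survives at a crossing involving $J$, whatever its sign. So we may lift $J$ above the rest and split it off, and it contributes a factor $R$. In what remains, rewrite $\sigma_2^{-1}\sigma_3^{-1}\sigma_2$ as $\sigma_3\sigma_2^{-1}\sigma_3^{-1}$. The bundle in position $2$ then forms a curl, which cancels the full twist at the cost of $k$ negative first Reidemeister moves. We are left with the closure of the block, in which the rings lie in different layers.

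Shrinking the rings gives a planar web $\Sigma$, namely a circle of label $r$ with $k$ loop digons of label $1$. Hence $C_\eta(\Lambda_0)\simeq\cF_\eta(\Sigma)\{-k(M-1)\}$. The graded rank of $\Sigma$ is $\qb Mr[M-r]^k$, which proves the first assertion. Here we have used $r<M$.

Let $Z_1,\dots,Z_r$ be the variables of $I$, and $X_1,\dots,X_k$ those of the rings. The module $\cF_\eta(\Sigma)$ is obtained from the state space of the circle $I$ by adjoining roots $X_1,\dots,X_k$ of the monic polynomial $\eta/f_I$. Let
\[z=\prod_{l=1}^rZ_l^{M-r-1}(Z_l-\alpha)\cdot\prod_{i=1}^kX_i^{M-r-1}.\]
The first product is the image of $1$ under $\beta_{x^r,\eta}$ for that circle. So it is non-zero, and $f_I$ acts on it as $x^r$. It follows that $z$ is a non-zero element of $H^0_\eta(\Lambda_0)$ of degree $t$, on which
\begin{equation}\label{eq:eig}
f_I=x^r,\qquad f_J=\eta,\qquad X_1=\dots=X_k=\alpha .
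\end{equation}
In particular $Y_iz=0$. By Lemma \ref{lem:K} we may regard $z$ as a class in $H^0(C_\eta(\Lambda_0)\langle Y\rangle)$, still satisfying \eqref{eq:eig}.

Let $\xi\in H^{2k}(C_\omega(\Lambda_2)\langle Y\rangle)$ be the image of $G'\beta z=\beta G'z$ under an isotopy from $\Lambda_1$ to $\Lambda_2$. Both $\xi$ and $\Psi\xi$ satisfy \eqref{eq:eig}.

\emph{Step 2: $\Psi\xi$ is non-zero.} In this step we extend scalars to $\F(\alpha)$ and split the complexes according to the roots, as in \cite{Gor,RoW}. On a simultaneous generalised eigenspace of the dots, each $f_e$ has a divisor of $\omega$ as its eigenvalue. Say that $\alpha$ \emph{lies on} $e$ if it is a root of this divisor. Since $\alpha$ is a simple root of $\omega$, it never lies on two edges which merge.

For each of our diagrams, let $C^\circ$ be the direct summand on which $\alpha$ lies on all the arcs of $J$ and of the rings, and on no arc of $I$. By (C4), every class satisfying \eqref{eq:eig} belongs to the homology of this summand, or of its Koszul complex.

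In $C^\circ$ only one resolution survives at each crossing involving a ring. It is $W_0$ if the other strand is $J$ or a ring, because $W_1$ merges the two strands. It is $W_1$ if the other strand is $I$, because in $W_0$ the incoming arc of the ring flows into an arc of $I$. We draw three consequences.
\begin{enumerate}[(a)]
\item The map $G'$ induces an isomorphism from $C^\circ(\Lambda_0)$ to $C^\circ(\Lambda_1)$. Indeed, creating a digon on an edge $e$ adjoins a root of $f_e$, and the summand selects the simple root $\alpha$. So $G'z\neq0$.
\item The only crossings of $\Lambda_1$ not involving a ring are two positive crossings between $I$ and $J$. So $C_\omega^\circ(\Lambda_1)$ vanishes below homological degree $2k$, and $C^\circ_\eta(\Lambda_1)$ is concentrated in homological degree $2k$. As $\beta$ is injective on chains, $\beta G'z\neq0$ in homology. Hence $\xi\ne0$.
\item Changing a crossing which involves a ring only shifts $C^\circ$, compatibly with $Y$ and $\Psi$. Change such crossings in $\Lambda_2$ and $\Theta$ so that the rings lie on top, and pull the rings off. Then $\Psi$, restricted to $H^{2k}(C^\circ_\omega(\Lambda_2)\langle Y\rangle)$, becomes a direct summand of the map of Lemma \ref{lem:hopf}(2) tensored with an identity. So it is injective.
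\end{enumerate}
Thus $\Psi\xi\neq0$ over $\F(\alpha)$, and hence over $R$.

\emph{Step 3: the degree count.} We return to $R$. In $\Theta$, slide the rings onto the edge of label $N$. This replaces $4k$ positive crossings by $2k$, so by (C3) it preserves the degree and introduces a homological shift of $2k$. At the new crossings only $W_0$ survives. We may therefore change their signs and pull the rings off. We obtain a degree-preserving equivalence between $C_\omega(\Theta)$ and $C_\omega(\Theta')\otimes\cF_\omega(\bigcirc)^{\otimes k}$, shifted homologically by $2k$. It sends $\Psi\xi$ to a non-zero cycle
\[\vartheta\in\cF_\omega(\Gamma)\otimes\cF_\omega(\bigcirc)^{\otimes k}\]
in the lowest homological degree.

Homotopic operators agree on a cycle of lowest homological degree. So by \eqref{eq:eig} and (C4), the dots on all arcs of $I$, of $J$ and of the rings act on $\vartheta$ by elements of $R$. By (W1) the same is true for the remaining edges of $\Gamma$.

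Let $\overline\varepsilon$ be $\varepsilon$ together with $k$ caps. By Lemma \ref{lem:hopf}(1) it generates the dual module under dots. As $\vartheta$ is a non-zero eigenvector of all dots, $\overline\varepsilon(\vartheta)\neq0$. The following degrees contribute to $\overline\varepsilon(\vartheta)$.
\[
\begin{array}{c|c|c|c|c|c}
z&G'&\beta,\text{ by }\eqref{eq:degbeta}&\text{isotopy, by (C2)}&\Psi&\overline\varepsilon\\ \hline
r(M-r)-kr&-kr&r(M+r+2k)&k(N-1)-rM&r^2+rM&-2rM-r^2-k(N-1)
\end{array}
\]
Their sum is $0$. Hence $\overline\varepsilon(\vartheta)$ is a non-zero element of $\F$.

We have constructed a chain map $C_\omega(\Lambda_0)\langle Y\rangle\to R$ which takes a unit value on $\beta z$. Setting $\alpha=0$ concludes the proof.
\end{proof}

\subsection{From webs to knots}
From now on $\eta=x^M$ and $\omega=x^N$. Let $\Delta_m$ be the positive half twist on $m$ strands. Let $\Omega_m$ be the web which merges $m$ strands of label $1$ into one edge and splits them again. A \emph{box} is a braid $\Delta_m^{-2n}\gamma$, where $\gamma$ is a word in the negative generators.

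The next lemma is a form of the convergence of twists to projectors (see \cite{Cau,AH}). We include a proof which is valid over $\mathbb Z$.

\begin{lemma}\label{lem:box}
Up to overall shifts, the complex of a box is equivalent, through braid-like foams, to a complex $P^0\to P^1\to\cdots$ in which $P^0=\Omega_m$ and, for $0<i<2n$, the term $P^i$ is a sum of webs $\Omega_m\{s\}$ with $s\le -i$.
\end{lemma}

\begin{proof}
Let $W$ be an upward web with $m$ strands of label $1$ at each end. Let $\hgt W$ be the sum of the products $ab$ over its splitting vertices. Thus $\hgt\Omega_m=\ell$, where $\ell=\binom m2$. Absorbing the vertices of $W$ one at a time by (W2), we see that $W\Omega_m$ is a sum of shifts of $\Omega_m$, the largest shift being $\hgt W$.

Call a complex \emph{low} if $s+h+\hgt W\le0$ for each summand $W\{s\}$ in homological degree $h$. Negative crossings are low. Lowness is preserved by stacking, and by the decomposition of $W\Omega_m$ just described. Below we repeatedly replace the quotients of a finite filtration by equivalent complexes.

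We first claim that $\Delta_m^{-1}$ is equivalent to a low complex $[\Omega_m\to E]$, with $\Omega_m$ in homological degree $-\ell$ and $E$ in higher homological degrees. Write $\Delta_m^{-1}=\Delta_{m-1}^{-1}c$, where $c$ carries the last strand across the others. By (C3), $\Omega_{m-1}c$ is equivalent to a complex $[\Omega_m\to W']$ starting in homological degree $1-m$, where $\hgt W'=\ell-1$. The claim follows by induction on $m$.

The complex of the box is therefore filtered, with quotients
\[E^j\,\Omega_m\,\Delta_m^{-(2n-1-j)}\gamma\quad(0\le j<2n)\qquad\text{and}\qquad E^{2n}\gamma.\]
By digon removal, $\Omega_m\sigma_i^{-1}$ is equivalent to $\Omega_m\{1\}$ in homological degree $-1$. Let $L$ be the length of the box. The quotient with $j=0$ is then $\Omega_m\{L-\ell\}$ in homological degree $-L$. The $j$-th quotient is a low complex of shifts of $\Omega_m$, in homological degrees at least $j-L$. The last quotient lies in homological degrees at least $2n-L$. Finally, lowness bounds the shifts in homological degree $i-L$ by $L-\ell-i$.
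\end{proof}

We can now define the braid $B$, which has $N+2k$ strands. Start from $\Lambda_0$, and replace $I$ and $J$ by $r$ and $M$ parallel strands of colour $1$. Replace each of the $k$ edges of label $r+1$ by a box on $r+1$ strands. At the start of the word, insert two boxes on the $M$ strands of $J$. Between these two, insert one positive crossing, the \emph{joint}, between the innermost strand of $J$ and the neighbouring ring.

A crossing between two different components merges them. So we can choose the words $\gamma$ in such a way that $B$ closes to a knot. All boxes have the same $n$, which will be taken large.

We next define a braid-like chain map $G\colon C(B)\to C(\Lambda_0)$. Replace the boxes as in Lemma \ref{lem:box}, project each of them onto $P^0$, and project the joint onto $W_0$. Between consecutive webs $\Omega$, the parallel strands of $I$, or of $J$, now form a \emph{bubble}: they split from a single edge and merge back into one. Slide each bubble off all crossings by (C3), and remove it with the undecorated caps of (W2). We regrade $C(B)$ so that $G$ preserves both gradings.

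\begin{lemma}\label{lem:lift}
For $n$ large, independently of $\F$, we have $H_\eta^h(B)=0$ for $h<0$, and $H^0_\eta(B)$ vanishes in degrees above $t$. Moreover, $G$ maps $H^0_\eta(B)$ onto $H^0_\eta(\Lambda_0)$ in degree $t$.
\end{lemma}

\begin{proof}
Filter $C_\eta(B)$ by the index $i$ which is the sum of the positions in the complexes $P^\bullet$ and in the complex of the joint. For $i<2n$ all the boxes contribute webs $\Omega$, and we can remove the bubbles as above.

A bubble with $m$ strands gives a factor $[m]!$, whose top shift is $\binom m2$. The one exception is the bubble containing the joint, when the joint is resolved as $W_1$. By (W3) in rank $M$ it gives $[M-1]!\,[M-1]$, whose top shift is $\binom M2-1$.

So for $i<2n$ the $i$-th quotient is equivalent to a sum of copies of $C_\eta(\Lambda_0)\{s\}$ with $s\le-i$, shifted homologically by $i$. For $i=0$, the map $G$ is the projection onto the copy with $s=0$. By Proposition \ref{prop:key}, the homology $H_i$ of the $i$-th quotient lies in homological degree $i$ and in degrees at most $t-i$.

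The quotients with $i\geq2n$ lie in homological degrees at least $2n-c$, where $c$ depends only on the diagram outside the boxes. Choose $2n>c+1$. Then $H_\eta^h(B)=0$ for $h<0$, and $H_\eta^0(B)$ is the kernel of a map $H_0\to H_1$ of degree $1$. This map vanishes in degree $t$.
\end{proof}

\begin{lemma}\label{lem:flype}
The closure of $B$ is also the closure of a braid $B''$ with $sl(B'')=sl(B)+2(k-r)$.
\end{lemma}

\begin{proof}
We perform a flype with weighted strands, as in \cite{BM}. The innermost $k$ strands of $B$ meet only the block and the cable of $\sigma_3^{-1}$. Consider a disc containing these strands, the block and this cabled crossing. Inside the disc, a ribbon of $r$ strands passes straight through the block, and a ribbon of $k$ strands passes through it along a negative curl.

Rotate the block by $\pi$ about the horizontal axis joining it to the cabled crossing, in the sense which undoes that crossing. Now the ribbon of $k$ strands passes straight through the block, and the ribbon of $r$ strands makes a negative curl. The ribbons may also acquire half twists, which do not affect the Seifert smoothing. So the Seifert arcs in the disc are unchanged, while $k$ closed Seifert circles are replaced by $r$.

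The writhe of the block is unchanged, and so is the total framing of each ribbon. A ribbon of $m$ strands with a negative curl and total framing $0$ has writhe $-m^2+m(m-1)=-m$. Hence the writhe increases by $k-r$, and the number of Seifert circles decreases by $k-r$. By Yamada's theorem \cite{Yam}, any diagram can be turned into a closed braid without changing these two numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Take $k=r+j$, and let $B'$ be the $j$-fold negative stabilisation of $B''$. By Lemma \ref{lem:flype} the classical invariants of $B$ and $B'$ agree. By Subsection \ref{sec:red} we have $\widehat\beta_{M,N}(B')=0$.

Define $\widetilde Y_1,\dots,\widetilde Y_r$ on $C(B)$ by formula \eqref{eq:Y}, using the dots on the $r$ strands of $I$ and on the $M$ strands of $J$ where they enter a box. Place the marks of $\Lambda_0$ on the edges into which these strands merge. Then $G\widetilde Y_i=Y_iG$ by (W1).

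Since $B$ closes to a knot, we can use \eqref{eq:thin} to move all $N$ marks to the base point. This turns $\widetilde Y_i$ into $m_iX^i$, where the integers $m_i$ are defined by
\[(x-X)^r-\lfloor x^N/(x-X)^M\rfloor=\sum_im_iX^ix^{r-i}.\]
In both theories we obtain chain maps
\[C(B)\langle X\rangle\longrightarrow C(B)\langle m_1X,\dots,m_rX^r\rangle\cong C(B)\langle\widetilde Y\rangle\overset{G}{\longrightarrow}C(\Lambda_0)\langle Y\rangle ,\]
the first being the substitution $\theta\mapsto\sum m_iX^{i-1}\theta_i$. Their composite $\widehat G$ is braid-like, so it commutes with $\beta$. It reduces to $G$ when the $\theta$'s are set to zero.

Let $z$ be the class of Proposition \ref{prop:key}. By Lemma \ref{lem:lift} there is a class $z'\in H^0_\eta(B)$ of degree $t$ with $Gz'=z$, and $Xz'=0$ for reasons of degree. By Lemma \ref{lem:K}, applied to $B$ and to $\Lambda_0$, we may regard $z'$ as an element of $\widehat H_M(B)$, and then $\widehat Gz'=z$. Therefore
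\[\widehat G\big(\widehat\beta_{M,N}(B)z'\big)=\beta z\neq0 ,\]
which proves (1).

Under the hypothesis of (2), the polynomial $(x-X)^N-x^N$ has degree less than $M$ in $x$. So all the $m_i$ vanish in $\F$, and $\widehat G$ factors through the projection to $C(B)$. Hence $\beta z'\neq0$ already in $H_\omega(B)$. On the other hand, $\beta(B')$ is identified with $\beta(B'')X^{rj}$, which is zero because $X^M=0$ on $C_\eta$.

For (3), let $B^+$ be obtained from $B$ by deleting the boxes. Its block is the trivial braid. So its last generator occurs exactly once, with exponent $-1$, and $B^+$ is a negative stabilisation. Hence $\psi_n$ and $\widehat\theta$ vanish on $B^+$, as they do on $B'$. Now $B$ is obtained from $B^+$ by inserting negative crossings. The inclusion of their resolutions $W_0$ is a chain map which sends $\psi_n(B^+)$ to $\psi_n(B)$, so $\psi_n(B)=0$. Inserting positive crossings preserves the non-vanishing of $\widehat\theta$ \cite{Bal}, so $\widehat\theta(B)=0$ as well.
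\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:def}]
After a translation the root is $0$. Let $B$ and $B'$ be given by Theorem \ref{thm:eff} for the pair $(m,n)$, and consider the map induced by $\beta_{\eta,\omega}$ on the homology of $C\langle X\rangle$. It vanishes for $B'$, because $x$ divides $p$. For $B$ we have
\[\beta_{\eta,\omega}\circ\beta_{x^m,\eta}=\beta_{x^n,\omega}\circ\beta_{x^m,x^n}.\]
The right-hand side induces a non-zero map, by Theorem \ref{thm:eff} and Lemma \ref{lem:split}. For the last assertion take $\eta=x^M$ and $\omega=x^{M+1}(x-1)^{N-M-1}$.
\end{proof}

\end{document}
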